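\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Pcc}{\mathsf{P}^{\mathsf{cc}}}
\DeclareMathOperator{\rank}{rank}

\title{Lifting Nullstellensatz Degree by Counting Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
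De Rezende, Meir, Nordstr\"om, Pitassi, Robere and Vinyals (2020) proved
that the Nullstellensatz degree of an unsatisfiable CNF formula lifts to
deterministic communication complexity under composition with any gadget of
sufficiently large rank. We give a short proof of this theorem that needs only
elementary linear algebra. It converts a protocol directly into a low-degree
refutation by solving one homogeneous system with fewer equations than
unknowns.

The same lemma gives the stronger form of the theorem, which bounds Razborov's
rank measure and hence monotone span program size. The parameters also improve
slightly: for a $k$-CNF with $n$ variables and Nullstellensatz degree $d$, a
gadget of rank $7n/d$ suffices, in place of $12ekn/d$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{lifting theorem} says that a problem which is hard for a weak model of
computation becomes hard for a stronger one when each input bit is replaced by
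a small two-party function, the \emph{gadget}. Beginning with the work of Raz
and McKenzie~\cite{RM99} and Sherstov~\cite{She11}, such theorems have become a
standard source of lower bounds for communication protocols, monotone
computation and propositional proofs; see~\cite{dRGR22} for a survey.

One line of this research~\cite{RPRC16,PR17,PR18} starts from an algebraic
notion of hardness. Pitassi and Robere~\cite{PR18} showed that Nullstellensatz
degree over any field lifts to monotone span program size, provided that the
gadget satisfies a rank-additivity condition. De Rezende, Meir, Nordstr\"om,
Pitassi, Robere and Vinyals~\cite{dRMNPRV20} then showed that large rank is the
only property of the gadget that matters. This made the equality gadget
available, and they used it to separate cutting planes with bounded and
unbounded coefficients in simultaneous length and space, and to separate
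monotone Boolean formulas from monotone real formulas by an explicit function.
Their theorem has since been applied to the KRW conjecture~\cite{dRMNPR20}.

\subsection{A New Proof of the Lifting Theorem}

We give a simple, self-contained proof of the main theorem
of~\cite{dRMNPRV20} in the following form. Here $\Search(\cC)\circ g^n$ is the
problem in which Alice holds $x$, Bob holds $y$, and they must name a clause of
$\cC$ falsified by $(g(x_1,y_1),\dots,g(x_n,y_n))$.

\begin{theorem}
\label{thm:main}
Let $\F$ be a field, let $\cC$ be an unsatisfiable CNF formula over $n$
variables with Nullstellensatz degree $d=\NS_\F(\cC)\ge 1$, and let $g$ be a
Boolean-valued gadget of rank $r\ge 2$ over $\F$. Then
\[
  \Pcc(\Search(\cC)\circ g^n)\;\ge\; d\log\frac{dr}{en}-\frac{2n}{r}.
\]
In particular, $\Pcc(\Search(\cC)\circ g^n)\ge d$ whenever $r\ge 7n/d$.
\end{theorem}

For a $k$-CNF, Theorem~3.1 of~\cite{dRMNPRV20} gives the last conclusion when
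$r\ge 12ekn/d$. Their Theorem~A.1 gives the displayed bound for $r\ge4$, with
$6n(\log e)/r+\log k$ in place of $2n/r$. Theorem~\ref{thm:main} contains both.
We also recover the strongest version of their result, which concerns
Razborov's rank measure $\mu_\F$~\cite{Raz90}.

\begin{theorem}
\label{thm:measure}
Under the hypotheses of Theorem~\ref{thm:main}, there is a matrix $M$ over
$\F$ such that every cover $\cR$ of the inputs of $\Search(\cC)\circ g^n$ by
monochromatic rectangles satisfies
\[
  \mu_\F(\cR,M)\;\ge\;\Bigl(\frac{dr}{en}\Bigr)^{d}\,4^{-n/r}.
\]
\end{theorem}

Theorem~A.8 of~\cite{dRMNPRV20} is this statement for a special class of such
covers, with $e^{-6n/r}/k$ in place of $4^{-n/r}$. The two separations
mentioned above use the lifting theorem only through its statement, so
Theorem~\ref{thm:main} can be substituted there. We do not revisit their other
ingredients.

\subsection{Overview of Techniques}

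\paragraph{The earlier proof}
The argument of~\cite{dRMNPRV20}, which extends that of~\cite{PR18}, has four
steps. First, it imports the theorem of~\cite{PR18,Rob18} that Nullstellensatz
degree equals \emph{algebraic gap complexity}. This supplies a polynomial $p$
whose degree drops under certain restrictions. Second, it bounds the rank of
$p\circ g^n$ by induction on $n$, after perturbing $g$ into a ``good'' gadget;
good gadgets are identified through a criterion for additivity of
rank~\cite{MS72}. Third, it bounds the rank of $p\circ g^n$ on suitably
structured rectangles by counting the monomials that survive a restriction.
Finally, it applies Razborov's rank method.

\paragraph{From protocols to refutations}
Our proof of Theorem~\ref{thm:main} needs none of these steps. To an input
$(x,y)$ we attach the polynomial $\prod_i\bigl(z_i-1+g(x_i,y_i)\bigr)$. On
Boolean points this is, up to sign, the indicator of $z=g^n(x,y)$, and it is a
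multiple of the polynomial encoding any clause that $g^n(x,y)$ falsifies. We
fix $x$ and sum these polynomials over $y$ with weights $w(y)$. The leaves of a
protocol split the sum into pieces, each a multiple of one clause polynomial.
This is a Nullstellensatz refutation as soon as the total is a non-zero
constant, and its degree is the largest degree of a piece.

It remains to choose the weights. The total is constant if $w$ sums to zero
along every axis-parallel line, which leaves $(r-1)^n$ degrees of freedom. A
piece has degree less than $d$ if its weights sum to zero on every
$d$-dimensional subcube, which costs $\binom nd r^{n-d}$ linear equations. If
the protocol has few leaves, then all of these equations can be met at once.

\paragraph{Relation to earlier ideas}
The use of tensor products of vectors orthogonal to the all-ones vector, to
discard all but the top term of a composed polynomial, is not new.
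Iyer~\cite[Section~4.1]{Iye25} uses it to prove
$\rank(f\circ g^n)\ge(\rank(g)-1)^{\deg f}$ over the reals, extending a bound
for parity that he attributes to Yang. That idea shortens the second step
above but does not address the other three. In the proof of
Theorem~\ref{thm:measure}, the linear functional is a design in the sense of
Buss~\cite{Bus98}, and the matrix is a pattern matrix of the kind used
in~\cite{PR18,dRMNPRV20}. What we believe to be new is the direct construction
of a refutation from weights chosen to fit the protocol, together with the use
of subcube sums to control its degree.

\subsection{Organization of This Paper}
Section~\ref{sec:prelim} fixes notation. The whole proof of
Theorem~\ref{thm:main} is in Section~\ref{sec:lifting}. In
Section~\ref{sec:measure} we deduce Theorem~\ref{thm:measure} from the same
lemma and apply it to monotone span programs. Section~\ref{sec:conclusion}
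discusses what remains open.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$, and all ranks are taken over the field $\F$.

\subsection{Communication Complexity and Lifted Search Problems}

A \emph{gadget} is a function $g\colon\cX\times\cY\to\{0,1\}$ on finite sets,
which we also regard as a matrix over $\F$. We write
$g^n(x,y)=(g(x_1,y_1),\dots,g(x_n,y_n))$. Let $\cC$ be an unsatisfiable CNF
formula over $z_1,\dots,z_n$. In the problem $\Search(\cC)\circ g^n$, Alice
receives $x\in\cX^n$, Bob receives $y\in\cY^n$, and they must announce a clause
of $\cC$ that $g^n(x,y)$ falsifies. We write $\Pcc$ for deterministic
communication complexity.

A rectangle $A\times B\subseteq\cX^n\times\cY^n$ is \emph{monochromatic} if
some one clause of $\cC$ is falsified by $g^n(x,y)$ for all
$(x,y)\in A\times B$. The only fact about protocols that we need is that a
protocol of cost $c$ partitions $\cX^n\times\cY^n$, according to its
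transcripts, into at most $2^c$ monochromatic rectangles~\cite{KN97}.

One can also substitute the gadget into the formula, replacing each clause $C$
by a CNF which says that $g^n(x,y)$ satisfies $C$. A falsified clause of the
resulting formula $\cC\circ g^n$ identifies a clause of $\cC$ falsified by
$g^n(x,y)$. Our lower bounds therefore hold for $\Search(\cC\circ g^n)$ as well.

\subsection{Nullstellensatz}

A clause $C$ with positive variables $C^+$ and negated variables $C^-$ is
encoded by
\[
  \cE(C)=\prod_{z_i\in C^+}(1-z_i)\prod_{z_i\in C^-}z_i .
\]
A \emph{Nullstellensatz refutation} of $\cC$ over $\F$ is an identity
\[
  \sum_{C\in\cC}q_C\,\cE(C)+\sum_{i=1}^n q_i\,(z_i^2-z_i)=1
\]
in $\F[z_1,\dots,z_n]$. Its \emph{degree} is the largest degree of a summand,
and $\NS_\F(\cC)$ is the least degree of a refutation.

We always have $\NS_\F(\cC)\le n$, since each of the $2^n$ products obtained by
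expanding $1=\prod_i(z_i+(1-z_i))$ is a multiple of some $\cE(C)$. Degree $0$
occurs only when $\cC$ contains the empty clause, in which case there is
nothing to lift.

\section{Refutations from Protocols}
\label{sec:lifting}

From now on $\F$, $\cC$, $g$, $n$, $d$ and $r$ are as in
Theorem~\ref{thm:main}, and
\[
  K=\binom nd r^{\,n-d}.
\]
We prove the following bound on partitions.

\begin{theorem}
\label{thm:partition}
Every partition of $\cX^n\times\cY^n$ into monochromatic rectangles has at
least $(r-1)^n/K$ parts.
\end{theorem}

Theorem~\ref{thm:main} follows. Indeed, $\binom nd\le(en/d)^d$ and
$(1-1/r)^r\ge1/4$, so
\begin{equation}
\label{eq:estimate}
  \frac{(r-1)^n}{K}
  =\frac{r^d}{\binom nd}\Bigl(1-\frac1r\Bigr)^{n}
  \ge\Bigl(\frac{dr}{en}\Bigr)^{d}4^{-n/r}.
\end{equation}
Taking logarithms gives the first claim. When $r\ge7n/d$, that bound is at
least $d\,(\log(7/e)-2/7)>d$.

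Deleting columns of $g$ cannot increase the number of rectangles needed. We
therefore keep only $r$ linearly independent columns, and assume that
\emph{$|\cY|=r$ and the columns of $g$ are linearly independent}.

\begin{definition}
For $1\le t\le n$, a \emph{$t$-subcube} is a subset of $\cY^n$ obtained by
fixing $n-t$ coordinates and letting the other $t$ range over $\cY$. A function
$w\colon\cY^n\to\F$ is \emph{$t$-balanced} if it sums to zero on every
$t$-subcube.
\end{definition}

There are exactly $K$ subcubes of dimension $d$. The $1$-balanced functions
form a vector space $W$, and
\begin{equation}
\label{eq:dimension}
  \dim W\ge(r-1)^n,
\end{equation}
because $W$ contains $V^{\otimes n}$, where $V$ is the $(r-1)$-dimensional
space of functions $\cY\to\F$ that sum to zero.

For $x\in\cX^n$ and $w\colon\cY^n\to\F$, define the polynomial
\begin{equation}
\label{eq:polynomial}
  P_{x,w}(z)=\sum_{y\in\cY^n}w(y)\prod_{i=1}^n\bigl(z_i-1+g(x_i,y_i)\bigr).
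\end{equation}
It depends linearly on $w$, and it has three further properties.

\begin{lemma}
\label{lem:weights}
Let $x\in\cX^n$ and $w\colon\cY^n\to\F$.
\begin{enumerate}
\item If $g^n(x,y)$ falsifies the clause $C$ for every $y$ with $w(y)\neq0$,
  then $\cE(C)$ divides $P_{x,w}$.
\item If $w$ is $t$-balanced, then $\deg P_{x,w}<t$.
\item If $w$ is $1$-balanced and non-zero, then $P_{x^*,w}$ is a non-zero
  constant for some $x^*\in\cX^n$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:weights}}

\begin{proof}
(1) The $i$th factor in~\eqref{eq:polynomial} is $z_i-1$ if $g(x_i,y_i)=0$ and
is $z_i$ if $g(x_i,y_i)=1$. When $g^n(x,y)$ falsifies $C$, the first case holds
for every $z_i\in C^+$ and the second for every $z_i\in C^-$. So $\cE(C)$
divides every term of the sum.

\smallskip
(2) Multiplying out~\eqref{eq:polynomial} gives
\[
  P_{x,w}=\sum_{T\subseteq[n]}c_T\prod_{i\in T}(z_i-1),
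  \qquad\text{where}\qquad
  c_T=\sum_{y\in\cY^n}w(y)\prod_{i\notin T}g(x_i,y_i).
\]
Suppose that $|T|\ge t$. Pick $t$ coordinates in $T$, and partition $\cY^n$
into the $t$-subcubes in which these coordinates are free. On each of them
$\prod_{i\notin T}g(x_i,y_i)$ is constant and $w$ sums to zero. Hence $c_T=0$.

\smallskip
(3) By the case $t=1$ of the above, for every $x$ the polynomial $P_{x,w}$ is
the constant $c_\emptyset$, which is entry $x$ of the vector
$g^{\otimes n}w$. The Kronecker power $g^{\otimes n}$ has $r^n$ columns and
rank $r^n$, so this vector is non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partition}}

\begin{proof}
Let $A_1\times B_1,\dots,A_L\times B_L$ be a partition into monochromatic
rectangles, with associated clauses $C_1,\dots,C_L$, and suppose that
$LK<(r-1)^n$. For $w\colon\cY^n\to\F$, let $w_\ell$ agree with $w$ on $B_\ell$
and vanish elsewhere.

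Requiring $w_1,\dots,w_L$ all to be $d$-balanced imposes $LK$ homogeneous
linear equations on $w$. By~\eqref{eq:dimension} they have a non-zero solution
$w\in W$. Lemma~\ref{lem:weights}(3) gives an $x$ for which $P_{x,w}$ is a
constant $c\neq0$. The sets $B_\ell$ with $x\in A_\ell$ partition $\cY^n$, so
the corresponding functions $w_\ell$ add up to $w$, and
\[
  1=\sum_{\ell\,:\,x\in A_\ell}c^{-1}P_{x,w_\ell}.
\]
The summand with index $\ell$ is a multiple of $\cE(C_\ell)$ by
Lemma~\ref{lem:weights}(1), and has degree less than $d$ by
Lemma~\ref{lem:weights}(2). After collecting summands with the same clause,
this is a Nullstellensatz refutation of $\cC$ of degree less than
$d=\NS_\F(\cC)$, a contradiction.
\end{proof}

\section{Application: The Rank Measure and Monotone Span Programs}
\label{sec:measure}

For a non-zero $\cX^n\times\cY^n$ matrix $M$ and a cover $\cR$ of
$\cX^n\times\cY^n$ by rectangles, Razborov's \emph{rank measure}~\cite{Raz90}
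is
\[
  \mu_\F(\cR,M)=\frac{\rank(M)}{\max_{R\in\cR}\rank(M|_R)},
\]
where $M|_R$ is the submatrix indexed by $R$. Theorem~\ref{thm:measure} is thus
a consequence of~\eqref{eq:estimate} and the next statement.

\begin{theorem}
\label{thm:matrix}
There is an $\cX^n\times\cY^n$ matrix $M$ over $\F$ such that
$\rank(M)\ge(r-1)^n$ and $\rank(M|_R)\le K$ for every monochromatic rectangle
$R$.
\end{theorem}

\begin{proof}
We may again assume that $g$ consists of $r$ independent columns, since a
matrix for that case can be extended by zero columns.

Let $U$ be the linear span of all polynomials of degree less than $d$ that are
multiples of $\cE(C)$ for some $C\in\cC$. Since $\NS_\F(\cC)=d$, we have
$1\notin U$. So there is a linear functional $D$ on $\F[z_1,\dots,z_n]$ that
vanishes on $U$ and has $D(1)=1$. Put
\[
  M(x,y)=D\Bigl(\prod_{i=1}^n\bigl(z_i-1+g(x_i,y_i)\bigr)\Bigr),
  \qquad\text{so that}\qquad (Mw)(x)=D(P_{x,w}).
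\]
By Lemma~\ref{lem:weights}(3), $Mw\neq0$ for every non-zero $w\in W$. Hence
$\rank(M)\ge\dim W\ge(r-1)^n$.

Now let $R=A\times B$ be monochromatic. Among the functions $w$ that vanish
outside $B$, the $d$-balanced ones form a subspace of codimension at most $K$.
For $w$ in this subspace and $x\in A$, parts (1) and (2) of
Lemma~\ref{lem:weights} give $P_{x,w}\in U$, so $(Mw)(x)=0$. The kernel of
$M|_R$ therefore has codimension at most $K$.
\end{proof}

The passage from here to span programs is due to G\'al~\cite{Gal01}, and we
include it for completeness. A \emph{monotone span program} of size $s$ on $m$
variables consists of vectors $v_1,\dots,v_s$ over $\F$, labels
$j(1),\dots,j(s)\in[m]$, and a target vector $\tau$. It accepts
$a\in\{0,1\}^m$ if $\tau$ lies in the span of the vectors $v_\ell$ with
$a_{j(\ell)}=1$. The hypothesis below says that $\Search(\cC)\circ g^n$ reduces
to the monotone Karchmer--Wigderson game of $f$.

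\begin{corollary}
Let $f$ be a possibly partial monotone function on $m$ bits. Suppose that there
are maps $a\colon\cX^n\to f^{-1}(1)$ and $b\colon\cY^n\to f^{-1}(0)$ such that
\[
  R_j=\{x: a(x)_j=1\}\times\{y: b(y)_j=0\}
\]
is monochromatic for each $j\in[m]$. Then every monotone span program over $\F$
that computes $f$ has size at least $(r-1)^n/K$.
\end{corollary}

\begin{proof}
Since $a(x)$ is accepted, we can write $\tau=\sum_\ell\alpha_\ell(x)v_\ell$
with $\alpha_\ell(x)=0$ whenever $a(x)_{j(\ell)}=0$. Since $b(y)$ is rejected,
there is a linear functional $\varphi_y$ with $\varphi_y(\tau)=1$ and
$\varphi_y(v_\ell)=0$ whenever $b(y)_{j(\ell)}=1$. Then
$\sum_\ell\alpha_\ell(x)\varphi_y(v_\ell)=1$, so the matrix of
Theorem~\ref{thm:matrix} satisfies
\[
  M(x,y)=\sum_{\ell=1}^s\alpha_\ell(x)\,M(x,y)\,\varphi_y(v_\ell).
\]
The $\ell$th summand vanishes outside $R_{j(\ell)}$, and on that rectangle it
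is obtained from $M$ by scaling rows and columns. Its rank is therefore at most
$K$, and $(r-1)^n\le\rank(M)\le sK$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have seen that lifting Nullstellensatz degree with an arbitrary gadget comes
down to comparing two numbers: $(r-1)^n$ degrees of freedom, and
$\binom nd r^{n-d}$ equations for each leaf of a protocol. The rank of the
gadget is used only to ensure that the constant in Lemma~\ref{lem:weights}(3)
is non-zero, and the width of the formula plays no role.

The equality gadget on $q$ bits has rank $2^q$ over every field, so
$q=\lceil\log(7n/d)\rceil$ bits are enough in Theorem~\ref{thm:main}. This is a
constant when $d=\Omega(n)$, and it is $\log\log n+O(1)$ for the pebbling
formulas of degree $\Omega(n/\log n)$ used in~\cite{dRMNPRV20}. Can one fixed
gadget give an $\Omega(d)$ lower bound for all formulas? Our count cannot show
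this, because of the factors $\binom nd$ and $(1-1/r)^n$
in~\eqref{eq:estimate}. It would be interesting to know whether both can be
avoided by imposing equations only for those sets of coordinates that are
relevant to a given leaf.

\end{document}
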